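# An elementary proof of Bourgain's dimension-free maximal inequality for the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the Hardy–Littlewood maximal operator over cubes is bounded on $L^p(\mathbb R^n)$ for every $p>1$, with a constant independent of $n$. The proof uses Plancherel's theorem, Cauchy's estimates for the coefficients of a polynomial, and Doob's inequality. It needs no complex interpolation, fractional integration, Littlewood–Paley inequality or semigroup theory.

## 1. Introduction

For $f\in L^1_{\rm loc}(\mathbb R^n)$ put
$$
A_tf(x)=2^{-n}\int_{[-1,1]^n}f(x-ty)\,dy,\qquad Mf=\sup_{t>0}A_t|f|.
$$

**Theorem** (Bourgain [4]). *For every $1<p\le\infty$ there is a constant $C_p$ such that $\|Mf\|_p\le C_p\|f\|_p$ for all $n\ge1$ and all $f\in L^p(\mathbb R^n)$.*

### Previous results

Stein [13] proved the analogous statement for Euclidean balls. For all symmetric convex bodies it was proved by Bourgain [2] for $p\ge2$, and by Bourgain [3] and Carbery [6] for $p>3/2$. Müller [9] obtained all $p>1$ for the $\ell^q$ balls with $q<\infty$. Aldaz [1] showed that the weak type $(1,1)$ constant for cubes is unbounded in $n$.

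Bourgain's proof of the Theorem combines Müller's method, dimension-free Riesz transform bounds, Pisier's holomorphic semigroup theorem [11], and a long decoupling argument. A detailed account is in [7, §8].

The simplest proof known to me is that of Mirek, Szarek and Wróbel [8]. It is written for cubes in $\mathbb Z^n$ and also yields the Theorem. It has two parts.

1. They embed the cube average in a one-parameter family of product probability measures. Fractional integration in the parameter and Stein's complex interpolation theorem then give an $\ell^p$ bound for the differences of consecutive averages. This controls the supremum over one dyadic interval of radii.
2. To pass to all radii, they invoke two results of Bourgain, Mirek, Stein and Wróbel [5]: the maximal theorem for dyadic radii, and an almost-orthogonality principle in the spirit of [6]. These rest on dimension-free maximal and Littlewood–Paley inequalities for diffusion semigroups, and on vector-valued interpolation.

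### What is new

The contribution of this paper is a proof in which both parts are replaced by elementary arguments.

1. No $L^p$ bound for $t\partial_tA_t$ is needed. A finite-difference formula splits this operator into a part of moderate norm on $L^1$ and a part of very small norm on $L^2$ (Lemma 2).
2. All scales are then handled together by one truncation at a fixed height. The large values are controlled in $L^1$ and $L^2$. The small values lead to the same problem at a higher level $\lambda$, and a finite induction on $\lambda$ concludes (Proposition 4).

No earlier maximal theorem for convex bodies is used, not even the $L^2$ theorem or the theorem for dyadic radii.

Several ideas are borrowed, though everything needed from them is proved below. The product family $\Phi$ and the inequality in Lemma 1 are continuous versions of those in [8]. Lemma 3 is the standard $L^2$ argument of [2]. Averaging conditional expectations over translations appears in [4]. Lemma 2 is in the spirit of Pisier's logarithmic bound for the Rademacher projection [12, Ch. 2]. Using positivity to bound a maximal operator in terms of itself goes back to Nagel, Stein and Wainger [10]; see also [6].

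### Conventions

No constant depends on $n$. The *symbol* of convolution with a finite measure $\mu$ is $\int e^{-\mathrm i x\cdot\xi}\,d\mu(x)$. The symbol of $A_t$ is $m(t\xi)$, where
$$
m(\xi)=\prod_{i=1}^n s(\xi_i),\qquad s(u)=\frac{\sin u}{u}.
$$
We use Doob's inequality in the following form. If $E_k$ averages over the cells of the $k$-th grid in a nested sequence of cubical grids, then $\|\sup_k|E_kf|\|_r\le\frac r{r-1}\|f\|_r$ for $1<r<\infty$.

## 2. The derivative of the averages

**Lemma 1.** *For all real $u$, we have $|s(u)|+\frac12|\cos u-s(u)|\le1$.*

*Proof.* We may assume $u>0$. If $u\ge\pi$, the left side is at most $\frac12+\frac3{2\pi}<1$. If $u\le\pi$, then $s(u)\ge0$, and $s(u)\ge\cos u$ because $s(u)$ is the mean of the cosine over $[0,u]$. The claim then becomes the classical inequality
$$
u-\frac{3\sin u}{2+\cos u}\ge0 .
$$
Its left side vanishes at $0$ and has derivative $\big(\frac{1-\cos u}{2+\cos u}\big)^2\ge0$. ∎

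Lemma 1 gives $|s(u)|\le\frac23+\frac13|\cos u|$. By convexity,
$$
s(u)^2\le\tfrac23+\tfrac13\cos^2u=1-\tfrac13u^2s(u)^2 .
$$
Hence $m(\xi)^2\le\prod_i(1+\xi_i^2/3)^{-1}\le(1+|\xi|^2/3)^{-1}$. Also, $|1-m(\xi)|$ is at most the mean of $|y\cdot\xi|$ over the cube, which is at most $|\xi|$ by Cauchy–Schwarz. Thus
$$
|m(\xi)|\le\min(1,\,2/|\xi|),\qquad |1-m(\xi)|\le|\xi|. \tag{1}
$$

For $\xi\in\mathbb R^n$ consider the polynomial
$$
\Phi_\xi(z)=\prod_{i=1}^n\big((1-z)s(\xi_i)+z\cos\xi_i\big).
$$
It has three properties.

* **(a)** For $0\le z\le1$, the function $\xi\mapsto\Phi_\xi(z)$ is the Fourier transform of a probability measure. Indeed, $s$ and $\cos$ are the transforms of the uniform measures on $[-1,1]$ and $\{-1,1\}$.
* **(b)** By Lemma 1, $|\Phi_\xi(z)|\le1$ for complex $|z|\le\frac12$. By Cauchy's estimates, the coefficient of $z^k$ in $\Phi_\xi$ has modulus at most $2^k$.
* **(c)** Since $us'(u)=\cos u-s(u)$, we have $\Phi_\xi'(0)=\xi\cdot\nabla m(\xi)$. Denote this function by $d(\xi)$.

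The function $d$ is the Fourier transform of a finite signed measure, and $|d|\le2$ by (b). Let $D_t$ be convolution with the $t$-dilate of this measure. Its symbol is $d(t\xi)=t\partial_t\,m(t\xi)$. For every bounded Borel function $g$, every $x$, and $0<a<b$,
$$
A_bg(x)-A_ag(x)=\int_a^bD_tg(x)\,\frac{dt}t, \tag{2}
$$
because the two sides are convolutions of $g$ with finite measures that have the same Fourier transform.

**Lemma 2.** *Let $\ell\ge1$ be an integer and let $0<\lambda\le1$. Then $D_t=K_t+R_t$, where $K_t$ and $R_t$ are convolutions with the $t$-dilates of two finite signed measures, and*
$$
\|K_t\|_{L^1\to L^1}\le C_\ell\,\lambda^{-1/\ell},\qquad \|R_t\|_{L^2\to L^2}\le C_\ell\,\lambda .
$$

*Proof.* Fix distinct points $z_0,\dots,z_\ell\in[0,\frac14]$. By Lagrange's formula there are real numbers $c_0,\dots,c_\ell$ such that $T'(0)=\sum_\nu c_\nu T(z_\nu)$ for every polynomial $T$ of degree at most $\ell$. Put $C_\ell=\sum_\nu|c_\nu|$ and $\delta=\lambda^{1/\ell}$.

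Take $T$ to be the Taylor polynomial of order $\ell$ of $z\mapsto\Phi_\xi(\delta z)$ at $0$. Then $T'(0)=\delta\,d(\xi)$, and (b) gives
$$
|\Phi_\xi(\delta z_\nu)-T(z_\nu)|\le\sum_{k>\ell}(\delta/2)^k\le\delta^{\ell+1}.
$$
Therefore
$$
\Big|\,d(\xi)-\frac1\delta\sum_\nu c_\nu\Phi_\xi(\delta z_\nu)\Big|\le C_\ell\,\delta^\ell=C_\ell\lambda .
$$
By (a), the subtracted term is the Fourier transform of a measure of total variation at most $C_\ell/\delta$. Let $K_t$ be convolution with its $t$-dilate, and put $R_t=D_t-K_t$. Plancherel's theorem gives the bound for $R_t$. ∎

## 3. A frequency decomposition

For $k\in\mathbb Z$ put
$$
P_k=A_{2^k}A_{2^k},\qquad Q_k=P_k-P_{k+1},\qquad P^*f=\sup_kP_k|f|,\qquad I_k=[2^k,2^{k+1}].
$$
Then
$$
\|P^*f\|_r\le\tfrac r{r-1}\|f\|_r\qquad(1<r<\infty). \tag{3}
$$
To see this, let $E_k^y$ average over the cells of the grid $y+L\mathbb Z^n$, where $L=2^{k+1}$. For $k\le N$, the mean of $E_k^y$ over $y\in[0,2^{N+1})^n$ has kernel $\prod_iL^{-1}(1-|x_i-x_i'|/L)_+$, which is the kernel of $P_k$. So $\sup_{k\le N}P_k|f|$ is at most the mean over $y$ of $\sup_kE_k^y|f|$. Apply the inequalities of Minkowski and Doob, and let $N\to\infty$.

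The symbol $\widehat P_k(\xi)=m(2^k\xi)^2$ is nonincreasing in $k$, because $s(2u)=s(u)\cos u$. Together with (1), this gives
$$
\widehat Q_k(\xi)\ge0,\qquad \sum_k\widehat Q_k(\xi)=1\qquad(\xi\ne0). \tag{4}
$$
For $t\in I_k$, (1) also shows that both $|m(t\xi)-\widehat P_k(\xi)|$ and $\widehat Q_k(\xi)$ are at most $4\min\big(2^k|\xi|,(2^k|\xi|)^{-1}\big)$. Hence
$$
|m(t\xi)-\widehat P_k(\xi)|\;\widehat Q_{k+j}(\xi)\le16\cdot2^{-|j|}\qquad(t\in I_k,\ j\in\mathbb Z). \tag{5}
$$
Define
$$
S_kg=\sup_{t\in I_k}|(A_t-P_k)g|.
$$

**Lemma 3.** *Let $f\in L^2$ be bounded, and put $F_j=\sup_kS_k(Q_{k+j}f)$. Then $\|F_j\|_2\le C\,2^{-|j|/4}\|f\|_2$ for all $j\in\mathbb Z$, with $C$ absolute.*

*Proof.* For $1\le t\le2$ let $u_k(t)=(A_{2^kt}-P_k)Q_{k+j}f$. By (2), this is absolutely continuous in $t$ at every point $x$, with derivative $u_k'(t)=t^{-1}D_{2^kt}Q_{k+j}f$. Thus
$$
F_j^2\le\sum_k\Big(|u_k(1)|^2+2\int_1^2|u_k(t)|\,|u_k'(t)|\,dt\Big).
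$$
Plancherel's theorem, (4), (5) and the bound $|d|\le2$ give
$$
\sum_k\|u_k(t)\|_2^2\le32\cdot2^{-|j|}\|f\|_2^2,\qquad \sum_k\|u_k'(t)\|_2^2\le4\|f\|_2^2 .
$$
Integrate the pointwise bound over $\mathbb R^n$ and apply Cauchy–Schwarz. ∎

## 4. Proof of the Theorem

**Proposition 4.** *Let $\ell\ge1$ be an integer, let $r=1+1/\ell$, and let $q>r$. For every Borel function $f\in L^r(\mathbb R^n)$ with $0\le f\le1$, and every $\lambda>0$,*
$$
|\{Mf>\lambda\}|\le C_{\ell,q}\,\lambda^{-q}\|f\|_r^r .
$$

*Proof.* Constants $C$ below depend only on $\ell$ and $q$. Let $\psi(\lambda)\in[0,\infty]$ be the supremum of $\lambda^q|\{Mf>\lambda\}|/\|f\|_r^r$ over all such $f$ with $\|f\|_r>0$. Since $Mf\le1$, we have $\psi(\lambda)=0$ for $\lambda\ge1$. We shall prove that
$$
\psi(\lambda)\le C\tau^{q-r}\,\psi\Big(\frac\lambda{4\tau}\Big)+\frac C\tau\qquad(0<\lambda<1,\ \ 0<\tau<1). \tag{6}
$$
This suffices. Fix $\tau\le\frac18$ so small that $C\tau^{q-r}\le\frac12$. Each application of (6) at least doubles the argument of $\psi$, so after finitely many steps the argument is at least $1$. Hence $\psi(\lambda)\le 2C/\tau$ for all $\lambda$.

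To prove (6), dilate $f$ so that $\|f\|_r=1$. Then $\|f\|_2\le1$, since $f^2\le f^r$.

**Step 1: remove the distant frequencies.** Let $J=\lceil4\log_2(1/\lambda)\rceil\ge1$, and put
$$
h_k=P_{k-J}f-P_{k+J}f=\sum_{-J\le j<J}Q_{k+j}f .
$$
Both $P_{k-J}f$ and $P_{k+J}f$ lie between $0$ and $P^*f$. By (4), the symbols of the operators $P_{k-J}-P_{k+J}$ lie in $[0,1]$, and their sum over $k$ is $2J$. Therefore
$$
|h_k|\le P^*f,\qquad \sum_k\|h_k\|_2^2\le2J. \tag{7}
$$
By (4) we also have $f=\sum_jQ_{k+j}f$ in $L^2$. The kernel of $A_t-P_k$ is in $L^2$, so this operator can be applied to the series term by term at every point. This gives
$$
Mf\le P^*f+\sup_kS_kh_k+\sum_{|j|\ge J}F_j. \tag{8}
$$

**Step 2: truncate at height $\tau$.** Write $h_k=g_k+b_k$, where $b_k=h_k\mathbf 1_{\{|h_k|>\tau\}}$.

By (7), every $|g_k|$ is bounded by the single function $w=\min(P^*f,\tau)$. Hence
$$
S_kg_k\le Mw+P^*w .
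$$
For the large parts, (7) and the inequality $|b_k|\le h_k^2/\tau$ give
$$
\sum_k\|b_k\|_1\le2J/\tau,\qquad \sum_k\|b_k\|_2^2\le2J. \tag{9}
$$
By (2) and Lemma 2, we have $S_kb_k\le U_k+V_k$, where
$$
U_k=|(A_{2^k}-P_k)b_k|+\int_{I_k}|K_tb_k|\,\frac{dt}t,\qquad V_k=\int_{I_k}|R_tb_k|\,\frac{dt}t .
$$
These functions satisfy $\|U_k\|_1\le C\lambda^{-1/\ell}\|b_k\|_1$ and $\|V_k\|_2\le C\lambda\|b_k\|_2$.

Substituting in (8), we obtain
$$
Mf\le Mw+U+V+W,
$$
where
$$
U=\sum_kU_k,\qquad V=\Big(\sum_kV_k^2\Big)^{1/2}+\sum_{|j|\ge J}F_j,\qquad W=P^*f+P^*w .
$$
By (9), Lemma 3, the inequality $2^{-J/4}\le\lambda$, and (3),
$$
\|U\|_1\le CJ\tau^{-1}\lambda^{-1/\ell},\qquad \|V\|_2\le C\sqrt J\,\lambda,\qquad \|W\|_r\le C .
$$

**Step 3: estimate the level sets.** If $Mf>\lambda$, then one of $Mw,U,V,W$ exceeds $\lambda/4$. By Chebyshev's inequality, the set where one of the last three does so has measure at most
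$$
C\big(J\tau^{-1}\lambda^{-r}+J+\lambda^{-r}\big)\le C\tau^{-1}\lambda^{-q}.
$$
Here we used $J\le C\lambda^{r-q}$, which holds because $q>r$.

The function $w/\tau$ takes values in $[0,1]$, and $\|w/\tau\|_r^r\le C\tau^{-r}$ by (3). So the definition of $\psi$ gives
$$
|\{Mw>\lambda/4\}|=\Big|\Big\{M(w/\tau)>\frac\lambda{4\tau}\Big\}\Big|
\le C\tau^{-r}\Big(\frac{4\tau}\lambda\Big)^q\,\psi\Big(\frac\lambda{4\tau}\Big).
$$
Adding the two estimates and multiplying by $\lambda^q$ proves (6). ∎

*Proof of the Theorem.* The case $p=\infty$ is trivial. Let $1<p<\infty$, and choose $\ell$ and $q$ with $1+1/\ell<q<p$. Proposition 4 gives
$$
|\{M\mathbf 1_E>\lambda\}|\le C\lambda^{-q}|E|
$$
for every Borel set $E$ of finite measure. We finish with the usual summation over level sets.

We may assume that $f\in L^p$ is nonnegative and Borel. For each $\lambda>0$,
$$
f\le\lambda+\sum_{i\ge0}2^i\lambda\,\mathbf 1_{\{f>2^i\lambda\}} .
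$$
Since $\sum_{i\ge0}(i+1)^{-2}<2$, at any point where $Mf>3\lambda$ there is an $i$ with $M\mathbf 1_{\{f>2^i\lambda\}}>2^{-i}(i+1)^{-2}$. Hence
$$
|\{Mf>3\lambda\}|\le C\sum_{i\ge0}2^{iq}(i+1)^{2q}\,|\{f>2^i\lambda\}| .
$$
Integrating against $p\lambda^{p-1}\,d\lambda$ gives
$$
\|Mf\|_p^p\le3^pC\sum_{i\ge0}2^{-i(p-q)}(i+1)^{2q}\;\|f\|_p^p .
$$
The series converges, and the resulting constant depends only on $p$. ∎
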